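\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{An explicit universal lower bound on the scaling ratios\\ for Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

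\begin{abstract}
If the continued fraction of the rotation number is eventually periodic, the Siegel disk of a quadratic polynomial is asymptotically self-similar about the critical point. Buff and Henriksen asked whether the scaling ratio $\lambda$ admits bounds that depend only on the period $s$. The explicit lower bounds known so far tend to zero as the partial quotients grow.

We prove that
$$|\lambda|>e^{-52 s}$$
for every quadratic irrational, and that the corresponding bound on the closest returns of the critical point holds for every rotation number of bounded type. The proof compares the mass of Brownian loops that meet the Siegel disk with the mass of those that meet its preimage. It does not use the uniform a priori bounds of Dudko and Lyubich.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{definition}
For an irrational $\theta\in(0,1)$, let
$$P_\theta(z)=e^{2\pi i\theta}z\left(1-\frac z2\right).$$
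\end{definition}

The origin is a neutral fixed point of $P_\theta$, and $1$ is its critical point. We write $\theta=[a_1,a_2,\ldots]$ for the continued fraction and $p_n/q_n=[a_1,\ldots,a_n]$ for its convergents.

Suppose that $\theta$ has \emph{bounded type}, that is, $\sup a_i<\infty$. Then $P_\theta$ has a Siegel disk \cite{Si}. By the work of Douady, Ghys, Herman, Shishikura and \'Swi\k{a}tek, its boundary is a quasicircle through the critical point \cite{Do,Sw}. Manton and Nauenberg \cite{MN} observed numerically that this curve is self-similar when $\theta$ is the golden mean.

McMullen \cite{McM} proved self-similarity for all quadratic irrationals, that is, whenever $a_{i+s}=a_i$ for some $s\ge1$ and all $i\ge N$. The \emph{scaling ratio} $\lambda$ of this self-similarity satisfies
\begin{equation}\label{eq:lambda}
|\lambda|=\lim_{n\to\infty}\frac{|P_\theta^{q_{n+s}}(1)-1|}{|P_\theta^{q_n}(1)-1|}.
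\end{equation}
The corresponding ratio for the rigid rotation is
$$\alpha=\theta_{N+1}\theta_{N+2}\cdots\theta_{N+s},\qquad \theta_i=[a_i,a_{i+1},\ldots].$$
Two earlier results compare these numbers.

\begin{theorem}[Buff, Henriksen \cite{BH}]
For every quadratic irrational, $\alpha<|\lambda|<1$.
\end{theorem}

\begin{theorem}[Gaidashev \cite{Ga}]\label{thm:Ga}
There are $\gamma,\delta\in(0,1)$ and $C>1$, depending only on $\max a_i$, such that $\alpha^\gamma\le|\lambda|\le C\delta^s$.
\end{theorem}

The second theorem was motivated by a problem from \cite{BH}.

\begin{quest}
Can one find $0<\delta_1<\delta_2<1$, independent of $\theta$, for which $\delta_1^s\le|\lambda|\le\delta_2^s$?
\end{quest}

No bound of the form $\alpha^\gamma$ with $\gamma$ bounded away from zero can supply $\delta_1$, because $\alpha$ tends to $0$ when $s$ is fixed and one partial quotient grows.

Estimates that are uniform in the partial quotients became available with the pseudo-Siegel bounds of Dudko and Lyubich \cite{DL}. Dudko and Lim \cite[Theorem 3.2]{DLim} derived from them real a priori bounds for the external circle map, and the three authors went on to prove rigidity of the renormalization attractor \cite{DLL}. The existence of some $\delta_1>0$ can be deduced from these real bounds and classical distortion estimates, and we do not claim bare existence as new. The constants in these works come from near-degenerate analysis and are not computed.

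We obtain a numerical value of $\delta_1$ by a short argument independent of that theory.

\begin{mainthm}
Let $\theta$ be a quadratic irrational whose continued fraction has eventual period $s$. Then
$$|\lambda|>e^{-52s}.$$
\end{mainthm}

\begin{remark}
By the upper bound in Theorem \ref{thm:Ga}, exponential dependence on $s$ is the correct one. The number $52$ is presumably far from optimal: for the golden mean, numerically $\ln(1/|\lambda|)\approx0.3$. We do not determine the best $\delta_1$, and we do not improve the upper bound.
\end{remark}

The exponent $\gamma$ constructed in \cite{Ga} tends to $1$ as $\max a_i$ grows. The true exponent tends to $0$ when the partial quotients are large on average.

\begin{maincor}
Let $G=(a_{N+1}\cdots a_{N+s})^{1/s}$. If $G>1$, then
$$|\lambda|>\alpha^{52/\ln G}.$$
In particular, no bound $|\lambda|\le\alpha^{\gamma'}$ with a fixed $\gamma'>0$ holds for all quadratic irrationals.
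\end{maincor}

\begin{proof}
Since $\theta_i<1/a_i$, we have $\alpha<G^{-s}$, and so $\alpha^{52/\ln G}<e^{-52s}$. For the last claim take $\theta=[a,a,\ldots]$ with $a$ large.
\end{proof}

Section \ref{sec:results} states the theorem for all rotation numbers of bounded type and outlines the proof. Before that we fix notation and collect the results that we quote.

\section{Preliminaries}

We need four ingredients: the quasiconformal geometry of the Siegel disk, inverse branches along its boundary, the Brownian loop measure, and a theorem on chords of plane continua. From now on $\theta$ is a fixed number of bounded type, and $D_\rho=\{|z|<\rho\}$.

\subsection{The Siegel disk}

The affine map $z\mapsto-\frac12e^{2\pi i\theta}(z-1)$ conjugates $P_\theta$ to
$$f(z)=z^2+v,\qquad |v|\le 3/4 .$$
The neutral fixed point $z_*$ of $f$ has modulus $1/2$. Let $\Delta$ be the Siegel disk of $f$, and let $K=\overline\Delta$. We have $K\subset D_2$ and $f^{-1}(D_2)\subset D_2$.

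By \cite{Do,Sw} there is a quasiconformal homeomorphism $h:\C\to\C$ which maps $D_1$ conformally onto $\Delta$ and satisfies
$$h(1)=0,\qquad f(h(\zeta))=h(e^{2\pi i\theta}\zeta)\quad(|\zeta|\le1).$$
Thus $f|_K$ is a homeomorphism of $K$, and
$$f^{-1}(K)=K\cup(-K),\qquad K\cap(-K)=\{0\}.$$
For $k\in\Z$ put $c_k=h(e^{2\pi ik\theta})$. Then $c_0=0$, $c_1=v$, and $|c_k|=\frac12|P^k_\theta(1)-1|$ for $k\ge1$. For a neighborhood $W$ of $0$, the \emph{entry time} is
$$k(W)=\min\{k\ge1:\ c_k\in W\}.$$
For $0<r<1$ we use the invariant disks $K_r=h(\overline{D}_r)$, and we set $\eps(r)=\dist(0,K_r)$.

The constants in the next lemma depend on $\theta$. They will affect only error terms.

\begin{lemma}\label{lem:qs}
1) For every $A\ge1$ there is $N_A$ such that, for all $a>0$, at most $N_A$ of the points $c_k$ with $1\le k\le k(D_a)$ lie in $\overline D_{Aa}$.

2) For every $\eta\in(0,1)$ there is $C_\eta\ge1$ with the following property. If $0<r<1$ and $R\ge C_\eta\eps(r)$, then every $z\in K$ with $|z|\le R/\eta$ can be joined to $K_r$ by a path in $K$ of diameter less than $\eta R$.
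\end{lemma}

\begin{proof}
For $R>0$ let $t=\max\{|\zeta-1|:|h(\zeta)|\le R\}$, and put $h_R(\xi)=h(1+t\xi)/R$. These maps are uniformly quasiconformal, fix $0$, and send some point of the unit circle to the unit circle. Hence they and their inverses are uniformly bounded and equicontinuous on compact sets.

1) Take $R=a$. There is $C$, independent of $a$, with
$$\{|\zeta-1|<t/C\}\subset h^{-1}(D_a),\qquad h^{-1}(\overline D_{Aa})\subset\{|\zeta-1|<Ct\}.$$
Put $t'=\min(t,1)$. Since $\theta$ has bounded type, the first inclusion gives $k(D_a)\le C'/t'$. For the same reason, the points $e^{2\pi ik\theta}$ with $1\le k\le C'/t'$ are at least $t'/C''$ apart. By the second inclusion, only boundedly many of them are mapped into $\overline D_{Aa}$.

2) We have $\eps(r)=|h(\zeta_0)|$ for some $\zeta_0$ with $|\zeta_0-1|\ge1-r$. So $(1-r)/t$ is uniformly small when $\eps(r)/R$ is small. Write $z=h(\zeta)$. Then $|\zeta-1|/t$ is bounded in terms of $\eta$, and $\zeta$ is joined to $\overline D_r$ by a radial segment of length at most $1-r$. By equicontinuity, the image of this segment has diameter less than $\eta R$ once $C_\eta$ is large.
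\end{proof}

\subsection{Inverse branches}

We call a bounded simply connected domain $W\ni0$ \emph{admissible}, and write
$$R_-(W)=\dist(0,\partial W),\qquad R_+(W)=\sup_{z\in W}|z|.$$
The critical values of $f^j$ are $c_1,\ldots,c_j$. So for $0\le j<k(W)$ there is a univalent branch $g_j:W\to\C$ of $f^{-j}$ with $g_j(0)=c_{-j}$. For $1\le j<k(W)$ the function $g_j$ has no zeros, and
\begin{equation}\label{eq:branch}
g_j(z)^2=g_{j-1}(z)-v,\qquad g_j(W)\cap(-g_j(W))=\emptyset .
\end{equation}
If $g_j(z)\in K$, then $g_i(z)\in K$ for all $i\le j$. The branch $g_j$ need not keep all of $W\cap K$ inside $K$, but it treats each connected piece as a whole.

\begin{lemma}\label{lem:conn}
Let $j<k(W)$ and let $E\subset W\cap K$ be connected. If $g_j$ maps one point of $E$ into $K$, then $g_j(E)\subset K$.
\end{lemma}

\begin{proof}
Suppose that $g_{i-1}(E)\subset K$ for some $1\le i\le j$. Then $g_i(E)$ is a connected subset of $(K\cup-K)\setminus\{0\}$ which meets $K$. Hence it lies in $K$, and induction finishes the proof.
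\end{proof}

\begin{definition}
An admissible domain $W$ is \emph{$j$-coherent} if $j<k(W)$ and $g_j(W\cap K)\subset K$. It is \emph{coherent} if it is $(k(W)-1)$-coherent.
\end{definition}

In a $j$-coherent domain, $g_j=(f|_K)^{-j}$ on $W\cap K$. The property passes to smaller $j$ and to admissible subdomains.

\subsection{The Brownian loop measure}

The Brownian loop measure of Lawler and Werner \cite{LW} is
$$\mu=\int_\C\int_0^\infty\mathbb P_{z,t}\,\frac{dt}{2\pi t^2}\,dA(z),$$
where $\mathbb P_{z,t}$ is the law of the planar Brownian bridge of duration $t$ from $z$ to $z$. Loops are taken without root and up to reparametrization. We use the following standard properties; see \cite{LW,We} and the summary in \cite{Wa}.

\begin{itemize}
\item A conformal isomorphism between two domains preserves the restrictions of $\mu$ to the loops in these domains. More generally, on a Riemann surface the loop measure does not depend on the conformal metric used to define it.
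\item In a bounded domain, the loops of diameter at least $d>0$ have finite mass.
\item Almost every loop $\ell$ avoids any given point, and its outer boundary is a Jordan curve. We write $U(\ell)$ for the domain inside this curve, so that $\partial U(\ell)\subset\ell\subset\overline{U(\ell)}$.
\end{itemize}

If $0\in U(\ell)$, we say that $\ell$ \emph{surrounds} $0$, and we write $R_\pm=R_\pm(U(\ell))$. The numerical constants in our proof come from two exact results.

\begin{theorem}[Garban, Trujillo Ferreras \cite{GT}]\label{thm:GT}
Let $B$ be the Brownian bridge of duration $1$ from $0$ to $0$. The expected area of $U(B)$ is $\pi/5$. For $m\ne0$, the expected area of the set of points about which $B$ has winding number $m$ is $1/(2\pi m^2)$.
\end{theorem}

The second part of Theorem \ref{thm:GT} rests on a formula of Yor. The next result was predicted by Cardy \cite{Ca}.

\begin{theorem}[Ang, Remy, Sun {\cite[Section 1.5]{ARS}}]\label{thm:ARS}
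There is $C>0$ such that, for every $T>0$, the loops which surround $0$ and whose outer boundary lies in $\{1<|z|<e^T\}$ have mass $CZ(T)$, where
$$Z(T)=\prod_{m\ge1}(1-q^m)^{-1}\sum_{k\in\Z}(-1)^{k-1}k\,q^{\frac32k^2-k+\frac18},\qquad q=e^{-2\pi^2/T}.$$
\end{theorem}

\begin{lemma}\label{lem:mass}
For $0<a\le b$,
\begin{align}
\mu\{\ell\text{ has odd winding number about }0,\ a\le\max|\ell|\le b\}&=\frac18\ln\frac ba,\label{eq:odd}\\
\mu\{\ell\text{ surrounds }0,\ a\le R_-\le b\}&=\frac15\ln\frac ba,\label{eq:fill}\\
\mu\{\ell\text{ surrounds }0,\ R_-\le b,\ R_+\ge a\}&=\frac15\left(\ln\frac ba+\frac{2\pi}{\sqrt3}\right).\label{eq:window}
\end{align}
\end{lemma}

\begin{proof}
Write $\ell=u(B-z)$ with $u=\sqrt t$. Then $\mu$ is the image of the product of $du/(\pi u)$, the area measure $dA(z)$ and the law of $B$. Integrate first in $u$. The left sides of \eqref{eq:odd} and \eqref{eq:fill} become $\pi^{-1}\ln(b/a)$ times an expected area. By Theorem \ref{thm:GT} these areas are $\sum_{m\text{ odd}}1/(2\pi m^2)=\pi/8$ and $\pi/5$.

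Normalize the measure on pairs $(B,z)$ with $z\in U(B)$ to a probability, and let $X=\ln(R_+/R_-)$ for the loop $B-z$. The same integration shows that the left side of \eqref{eq:window} is $\frac15(\ln(b/a)+\E X)$. It also shows that
\begin{equation}\label{eq:X}
CZ(T)=\tfrac15\big(T-\E\min(X,T)\big).
\end{equation}

Put $\beta=2\pi^2/T$. We have $\frac32k^2-k+\frac18=\frac32(k-\frac13)^2-\frac1{24}$, and Poisson summation gives
$$\sum_{k\in\Z}(-1)^{k-1}k\,e^{-\frac32\beta(k-\frac13)^2}
=-\sqrt{\frac{2\pi}{3\beta}}\sum_{\omega\in\pi(2\Z+1)}e^{i\omega/3}\left(\frac13+\frac{i\omega}{3\beta}\right)e^{-\omega^2/6\beta}.$$
As $T\to\infty$, the product $q^{1/24}\prod(1-q^m)$ equals $\sqrt{2\pi/\beta}\,e^{-\pi^2/6\beta}$ up to a relative error that is exponentially small in $T$. Only the terms $\omega=\pm\pi$ contribute to the quotient, and
$$Z(T)=\frac{\pi}{3\beta}-\frac1{3\sqrt3}+o(1)=\frac1{6\pi}\left(T-\frac{2\pi}{\sqrt3}\right)+o(1).$$
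Since $\E\min(X,T)=o(T)$, comparison with \eqref{eq:X} gives first $C=6\pi/5$ and then $\E X=2\pi/\sqrt3$.
\end{proof}

\subsection{Chords of plane continua}

For $A\subset\R^2$ and $u\in\R$, we write $A+u$ for the horizontal translate of $A$ by $u$.

\begin{theorem}[Hopf \cite{Ho}]\label{thm:Hopf}
Let $A\subset\R^2$ be compact and connected. If $A\cap(A+u)=\emptyset$, then $A\cap(A+mu)=\emptyset$ for every integer $m\ne0$.
\end{theorem}

\section{Statement of results}\label{sec:results}

The full form of our result does not require periodicity.

\begin{mainthm}[detailed form]
Let $\theta$ have bounded type, and let $d_n=\min_{1\le k\le q_n}|c_k|$. Then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\frac1n\ln\frac1{d_n}\le\kappa:=4\ln288+\frac{16\pi}{\sqrt3}=51.67\ldots
\end{equation}
Consequently:

1) there is $C(\theta)>0$ such that $|P_\theta^k(1)-1|\ge C(\theta)e^{-52n}$ whenever $1\le k\le q_n$;

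2) if $\theta$ is a quadratic irrational with period $s$, then $|\lambda|\ge e^{-\kappa s}>e^{-52s}$.
\end{mainthm}

Part 1) is immediate from \eqref{eq:main}. Part 2) follows because \eqref{eq:lambda} implies $|c_{q_n}|^{1/n}\to|\lambda|^{1/s}$. We have no uniform control of $C(\theta)$, so the theorem says nothing about rotation numbers of unbounded type.

The proof combines two estimates. The first says that each level of the continued fraction accounts for at most two bounded ranges of scales of coherent domains, however large the partial quotient is.

\begin{proposition}\label{prop:windows}
For every $n\ge2$ there are $\rho_n,\rho_n'>0$ such that each coherent domain $W$ with $q_n<k(W)\le q_{n+1}$ satisfies
$$R_-(W)\le\rho_n,\quad R_+(W)\ge\rho_n/8,\qquad\text{or}\qquad R_-(W)\le36\rho_n',\quad R_+(W)\ge\rho_n'.$$
\end{proposition}

The second limits how close the Siegel disk can come to its other preimage.

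\begin{proposition}[loop inequality]\label{prop:loop}
For $0<r<1$, let $\cH_r$ be the set of loops in $D_2$ which meet both $K_r$ and $-K_r$. Then
$$\mu(\cH_r)\le\frac12\ln\frac2{\eps(r)}.$$
\end{proposition}

The two estimates fit together as follows. Per unit of logarithmic scale, $\cH_r$ has mass at most $1/2$, and the loops surrounding $0$ already contribute $1/5$. A surrounding loop whose interior is not coherent pulls back to two further loops of $\cH_r$. Such loops therefore have mass at most $\frac12(\frac12-\frac15)=\frac3{20}$. At least $\frac15-\frac3{20}=\frac1{20}$ is left for coherent loops, and by Proposition \ref{prop:windows} each level carries only a bounded mass of these.

We prove Proposition \ref{prop:windows} in Sections \ref{sec:dist} and \ref{sec:entry}, the Main Theorem in Section \ref{sec:lower}, and Proposition \ref{prop:loop} in Section \ref{sec:loop}.

\section{Bounds on the distortion of inverse branches}\label{sec:dist}

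Both lemmas of this section are applications of Koebe's theorems, of a kind familiar from the study of recurrent critical points. We use repeatedly that $\{c_{-ij}:i\ge0\}$ is dense in $\partial K$ for each $j\ge1$.

\begin{lemma}\label{lem:free}
If $D_\rho$ is $j$-coherent and $j\ge1$, then $g_j(D_{\rho/8})\cap D_{\rho/8}=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:branch}, the function $\phi(z)=g_j(\rho z)^2$ is univalent in $D_1$ and omits $0$. The one-quarter theorem gives $|\phi'/\phi|\le4/(1-|z|^2)$. Integrating,
$$\frac{1-t}{1+t}\le\frac{|g_j(z)|}{|g_j(0)|}\le\frac{1+t}{1-t}\qquad(|z|\le t\rho,\ t<1).$$
Suppose that $z$ and $g_j(z)$ both lie in $D_{\rho/8}$. Then $|g_j(0)|<\frac97\cdot\frac\rho8$. On $D_{2\rho/5}$ we get
$$|g_j|<\frac73\cdot\frac97\cdot\frac\rho8=\frac{3\rho}8<\frac{2\rho}5,$$
so $g_j$ maps this disk into itself. By coherence the disk contains all the points $c_{-ij}$, and its closure contains $\partial K$. Thus $c_1\in D_\rho$, which contradicts $k(D_\rho)>j$.
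\end{proof}

\begin{lemma}\label{lem:gap}
If $W$ is coherent and $k=k(W)\ge2$, then $R_-(W)\le36|c_k|$.
\end{lemma}

\begin{proof}
Suppose that $\rho=R_-(W)>36|c_k|$. The function $H=g_{k-1}-v$ is univalent in $D_\rho$. By coherence $g_{k-1}(c_k)=c_1$, so $H(c_k)=0$. Put
$$\zeta(z)=\frac{\rho|z-c_k|}{|\rho^2-\bar c_kz|},\qquad\beta=\frac{\rho^2-|c_k|^2}{\rho}|H'(c_k)|.$$
The growth theorem gives
$$\frac{\beta\zeta}{(1+\zeta)^2}\le|H|\le\frac{\beta\zeta}{(1-\zeta)^2}.$$

\emph{1) Case $\beta\ge\rho^2/8$.} On the circle $|z|=\rho/18$ we have $\zeta\ge1/36$, and hence
$$|H|\ge\frac{\rho^2}8\cdot\frac{36}{37^2}>\left(\frac\rho{18}\right)^2.$$
Since $H$ vanishes inside this circle, every $w\in D_{\rho/18}$ satisfies $w^2=H(z)$ for some $z\in D_{\rho/18}$. Then $f(w)=g_{k-1}(z)$ and $f^k(w)=z$. So $f^k$ maps $D_{\rho/18}$ into itself. This is impossible, because $0$ lies in the Julia set.

\emph{2) Case $\beta<\rho^2/8$.} On $D_{\rho/3}$ we have $\zeta\le39/109$, and hence
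$$|H|\le\frac{\rho^2}8\cdot\frac{4251}{4900}<\left(\frac\rho3\right)^2.$$
For $z\in K\cap D_{\rho/3}$, coherence shows that $w=(f|_K)^{-k}(z)$ satisfies $w^2=H(z)$. Hence $w\in D_{\rho/3}$. All the points $c_{-ik}$ therefore lie in $D_{\rho/3}$, and so $c_1\in W$. This contradicts $k\ge2$.
\end{proof}

\section{A bound on the number of entry times}\label{sec:entry}

We now bring in the combinatorics of the rotation. Consider a simple arc with endpoints on $\partial K$ which meets $\partial K$ in finitely many points. Its components outside $K$ will be called \emph{excursions}. An excursion $e$ cuts off a bounded Jordan domain $B_e$ from $\C\setminus K$. The boundary of $B_e$ consists of $\overline e$ and an open arc $I_e\subset\partial K$, the \emph{shadow} of $e$.

\begin{lemma}\label{lem:shadow}
Let $W$ be $j$-coherent, and let $e$ be an excursion with $\overline e\subset W$. Then $I_e$ contains none of $c_1,\ldots,c_j$, and $g_j(e)$ is an excursion with shadow $(f|_K)^{-j}(I_e)$.
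\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $e'=g_{j-1}(e)$. Since $c_j\notin W$, we have $v\notin\overline{e'}$.

Suppose that $v\in I_{e'}$. Join the endpoints of $e'$ by a crosscut of $\Delta$. The resulting Jordan curve encloses $v$, so $\sqrt{z-v}$ changes sign along it. One branch of this root maps the crosscut, with its endpoints, into $K$. Consequently each branch along $\overline{e'}$ sends one endpoint to $K$ and the other to $-K\setminus\{0\}$. This contradicts coherence.

Hence $v\notin I_{e'}$, which means that $c_j\notin I_e$. Moreover $v\notin\overline{B_{e'}}$. So the branch of $f^{-1}$ which equals $(f|_K)^{-1}$ on $\overline{I_{e'}}$ extends to $\overline{B_{e'}}$. It maps $e'$ to $g_j(e)$, and it maps $B_{e'}$ to a bounded Jordan domain outside $K$. This identifies the shadow of $g_j(e)$.
\end{proof}

\begin{lemma}\label{lem:unique}
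Let $n\ge2$, and suppose that $D_\rho$ is $q_n$-coherent. Then all coherent domains $W\subset D_{\rho/8}$ with $q_n<k(W)\le q_{n+1}$ have the same entry time.
\end{lemma}

\begin{proof}
Put $D=D_{\rho/8}$ and $x_m=q_m\theta-p_m$. By Lemma \ref{lem:free},
\begin{equation}\label{eq:free}
g_j(D)\cap D=\emptyset\qquad\text{for }j=q_{n-1}\text{ and }j=q_n.
\end{equation}
In particular $z_*\notin D$, since $g_j$ would fix $z_*$.

\emph{Step 1: a planar model.} Identify $K\setminus\{z_*\}$ with $(\R/\Z)\times[0,\infty)$ by the map $(x,y)\mapsto h(e^{2\pi i(x+iy)})$. In these coordinates $f$ is the translation by $(\theta,0)$.

Let $W$ be as in the statement, with entry time $k$. Join $0$ to $c_k$ by an arc $\sigma\subset W$ which is the $h$-image of a simple polygonal arc. Then $\sigma$ meets $\partial K$ in finitely many points. Its \emph{model} is the path in the cylinder $(\R/\Z)\times\R$ obtained as follows: keep $\sigma\cap K$, and replace each excursion by the semicircle in $\{y<0\}$ whose diameter is the shadow.

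Let $A\subset\R^2$ be the lift of the model that starts at the origin. It ends at a point $(x,0)$ with $x\equiv k\theta\pmod1$. Denote by $\Lambda_a$ the closed vertical half-line going down from $(a,0)$. The points $c_1,\ldots,c_{k-1}$ are not on $\sigma$, and by Lemma \ref{lem:shadow} they are in no shadow. Hence
\begin{equation}\label{eq:rays}
A\cap\Lambda_a=\emptyset\qquad\text{if }a\equiv i\theta\pmod 1\text{ and }1\le i<k.
\end{equation}

Let $A'$ be constructed in the same way from an arc $\sigma'$ in a second such domain; we allow $\sigma'=\sigma$. Take $j=q_{n-1}$ or $q_n$. By Lemma \ref{lem:shadow}, the model of $g_j(\sigma')$ is the model of $\sigma'$ translated by $-j\theta$. By \eqref{eq:free}, the arcs $\sigma$ and $g_j(\sigma')$ are disjoint. Excursions with disjoint closures have nested or disjoint shadows with distinct endpoints, so the two models are disjoint too. Since the roles of $\sigma$ and $\sigma'$ can be exchanged,
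\begin{equation}\label{eq:disj}
A\cap(A'+u)=\emptyset\qquad\text{for }u=\pm x_{n-1},\ \pm x_n.
\end{equation}

\emph{Step 2: $x$ lies strictly between $x_{n-1}$ and $x_n$.} These two numbers have opposite signs, and neither equals $x$ because $k>q_n$. If the claim fails, one of them, say $u$, lies strictly between $0$ and $x$. By symmetry we may assume that $0<u<x$.

We have $u\equiv j\theta$ and $x-u\equiv(k-j)\theta$ with $1\le j<k$. By \eqref{eq:rays}, $A$ misses $\Lambda_u$ and $A+u$ misses $\Lambda_x$. Let $p$ be a highest point of $A$, and let $\Lambda^+$ be the closed vertical half-line going up from $p$. Consider
$$\Gamma=\Lambda_x\cup A\cup\Lambda^+,\qquad\Gamma'=\Lambda_u\cup(A+u)\cup(\Lambda^++u).$$
An upward half-line in one of these sets can meet the other set only at its starting point. Such a point would lie in $A\cap(A+u)$, which is empty by \eqref{eq:disj}. So $\Gamma$ and $\Gamma'$ are disjoint.

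Each of the two sets contains a path from $y=-\infty$ to $y=+\infty$. At the bottom $\Gamma$ is to the right of $\Gamma'$, and at the top it is to the left. The two paths must cross, which is a contradiction.

\emph{Step 3: the form of $k$.} Consecutive convergents form a basis of $\Z^2$. So there are integers $m$ and $l$ with
$$k=mq_n+lq_{n-1},\qquad x=mx_n+lx_{n-1}.$$
Put $t=|x_n|$ and $t'=|x_{n-1}|$, so that $t'>a_{n+1}t$. Step 2 says that $-t'<mt-lt'<t$. If $l\le0$, then $m\le0$ and $k\le0$. If $l\ge2$, then $m>a_{n+1}$ and $k>q_{n+1}$. Hence $l=1$.

\emph{Step 4: uniqueness.} By Step 3, the paths $A$ and $A'$ end at the abscissas $x_{n-1}+mx_n$ and $x_{n-1}+m'x_n$. Both start at the origin, so $A\cup A'$ is compact and connected. By \eqref{eq:disj} it is disjoint from its translate by $x_n$. Theorem \ref{thm:Hopf} forces $m=m'$, and the entry times agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:windows}]
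We may assume that some domain $W$ as in the statement exists. For each such $W$, the disk of radius $R_-(W)$ is $q_n$-coherent. Let $D_{\rho_n}$ be the largest $q_n$-coherent disk. Then $R_-(W)\le\rho_n$, and the first alternative holds unless $W\subset D_{\rho_n/8}$.

By Lemma \ref{lem:unique}, all the remaining domains have a common entry time $k$. Put $\rho_n'=|c_k|$, or choose $\rho_n'$ arbitrarily if no domain remains. Then $R_+(W)\ge\rho_n'$ because $c_k\in W$, and $R_-(W)\le36\rho_n'$ by Lemma \ref{lem:gap}.
\end{proof}

\section{A lower bound on the scaling ratio}\label{sec:lower}

The loop inequality involves $K_r$, while coherence involves $K$. To pass from one to the other we remove a thin layer from the interior of each loop.

Let $\ell$ surround $0$, write $U=U(\ell)$, and let $0<\eta<1/2$. Define $W_\eta(\ell)$ as the component containing $0$ of
$$\{z\in U:\ \dist(z,\partial U)>\eta R_-\}.$$
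A Jordan curve in this set has its interior in the set, so $W_\eta(\ell)$ is admissible. It contains $D_{(1-\eta)R_-}$, and it increases to $U$ as $\eta$ decreases to $0$. We call $\ell$ \emph{$\eta$-regular} if
$$R_+\le R_-/\eta\qquad\text{and}\qquad c_{k(U)}\in W_\eta(\ell).$$

\begin{lemma}\label{lem:regular}
Let $\delta>0$. If $\eta$ is small enough, then for every $a>0$ the loops which surround $0$, satisfy $a<R_-\le ea$ and are not $\eta$-regular have mass at most $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:fill} and scale invariance, there is $A\ge1$, independent of $a$, such that the loops in question with $R_+>Aa$ have mass at most $\delta/2$. Take $\eta<1/A$. Each of the other loops satisfies $R_+\le R_-/\eta$, and its point $c_{k(U)}$ is one of the at most $N_A$ points from part 1) of Lemma \ref{lem:qs}.

Let $z$ be one of these points. If $|z|\le a/2$, then $z\in W_\eta(\ell)$. Otherwise $a/2<|z|\le Aa$. By invariance under $w\mapsto w/z$, the loops with $z\in U\setminus W_\eta(\ell)$ then have mass at most
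$$\mu\{\ell\text{ surrounds }0,\ 1/A\le R_-\le2e,\ 1\in U(\ell)\setminus W_\eta(\ell)\}.$$
This quantity does not depend on $a$ or $z$. It is finite by \eqref{eq:fill}, and it tends to $0$ with $\eta$ by dominated convergence. So it is eventually less than $\delta/(2N_A)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $0<\delta<1/20$, and fix $\eta\le\delta$ as in Lemma \ref{lem:regular}. Below, $O(1)$ denotes a quantity bounded independently of $n$.

For large $n$ we have $d_n<1/2$. The function $\eps(r)$ passes continuously from $1/2$ to $0$, so we can choose $r$ with $\eps(r)=d_n$. Put $L=\ln(1/d_n)$ and
$$\cA=\{\ell\text{ surrounds }0,\ R_->C_\eta d_n,\ R_+<1/2\}.$$
By \eqref{eq:fill} and \eqref{eq:window},
\begin{equation}\label{eq:A}
\mu(\cA)\ge L/5-O(1).
\end{equation}
For $\ell\in\cA$, the domain $U=U(\ell)$ meets both of the connected sets $\pm K_r$, and it omits their points $\pm z_*$. Hence $\cA\subset\cH_r$.

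\emph{Step 1: loops that split.} Let $\cB$ be the set of $\ell\in\cA$ for which $g_j(U\cap K_r)\not\subset K_r$ for some $j<k(U)$. We claim that
\begin{equation}\label{eq:split}
\mu(\cA)+2\mu(\cB)\le\mu(\cH_r).
\end{equation}

For $\ell\in\cB$ let $j\ge1$ be the least such index. For almost every $\ell$, the points $c_1,\ldots,c_j$ lie outside $\overline U$, so $g_j$ is univalent in a neighborhood of $\overline U$. Put $\ell^*=g_j(\ell)$. This is a loop in $D_2$, and $U(\ell^*)=g_j(U)$.

By minimality of $j$, the set $g_j(U\cap K_r)$ lies in $K_r\cup(-K_r)$ and meets $-K_r$. It also meets $K_r$. Indeed, part 2) of Lemma \ref{lem:qs}, with $R=R_-$, joins $0$ to $K_r$ inside $U\cap K$, and by Lemma \ref{lem:conn} the branch $g_j$ maps this path into $K$. On the other hand $g_j(U)$ omits $\pm z_*$, because $U$ omits $z_*$. Hence $\ell^*$ and $-\ell^*$ belong to $\cH_r$. They do not belong to $\cA$, because $0\notin g_j(U)$.

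The map $(\ell,\pm)\mapsto\pm\ell^*$ is injective. To see this, note that for $1\le i\le j$
$$f^i\big(U(\pm\ell^*)\big)=g_{j-i}(U),$$
and this set contains $0$ only for $i=j$. So the loop $\pm\ell^*$ determines $j$, and then $\ell=f^j(\pm\ell^*)$. It also determines the sign, since $\ell^*\ne-\ell^*$ by \eqref{eq:branch}.

Finally, up to a null set, $\cB$ is a countable disjoint union of sets on each of which $\ell\mapsto\ell^*$ is induced by one conformal map. Such sets are obtained by fixing $j$ and a polygonal Jordan domain which contains $\overline U$ and omits $c_1,\ldots,c_j$. So each of the maps $\ell\mapsto\pm\ell^*$ preserves $\mu$, and \eqref{eq:split} follows.

\emph{Step 2: many loops remain.} By \eqref{eq:split}, \eqref{eq:A} and Proposition \ref{prop:loop},
$$\mu(\cA\setminus\cB)\ge\frac32\mu(\cA)-\frac12\mu(\cH_r)\ge\left(\frac3{10}-\frac14\right)L-O(1)=\frac L{20}-O(1).$$
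Let $\cG$ be the set of $\eta$-regular loops in $\cA\setminus\cB$. On $\cA$ we have $d_n<R_-<1/2$, so Lemma \ref{lem:regular} gives
\begin{equation}\label{eq:Glower}
\mu(\cG)\ge\left(\frac1{20}-\delta\right)L-O(1).
\end{equation}

\emph{Step 3: the remaining loops give coherent domains.} Let $\ell\in\cG$ and $W=W_\eta(\ell)$. By regularity, $k(W)=k(U)$. Since $R_->d_n$, this entry time is at most $q_n$.

Let $z\in W\cap K$, so that $|z|\le R_-/\eta$. By part 2) of Lemma \ref{lem:qs}, $z$ is joined to $K_r$ by a path in $K$ of diameter less than $\eta R_-$. This path stays in $U$, by the definition of $W$. Since $\ell\notin\cB$, each $g_j$ with $j<k(U)$ maps the endpoint in $K_r$ into $K$. Lemma \ref{lem:conn} then gives $g_j(z)\in K$. Hence $W$ is coherent.

\emph{Step 4: counting by levels.} The loops of $\cG$ with $k(U)\le q_2$ satisfy $R_-\le1/2$ and $R_+\ge d_2$. By \eqref{eq:window} they have mass $O(1)$.

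Each of the other loops has $q_m<k(W)\le q_{m+1}$ for some $2\le m<n$, so Proposition \ref{prop:windows} applies to $W$. Moreover
$$R_-(U)\le\frac{R_-(W)}{1-\eta},\qquad R_+(U)\ge R_+(W).$$
Apply \eqref{eq:window} to each of the two alternatives in the proposition. The loops with a given $m$ have mass at most
$$\frac15\left(\ln\frac8{1-\eta}+\ln\frac{36}{1-\eta}+\frac{4\pi}{\sqrt3}\right)\le\frac15\left(\frac\kappa4+2\ln\frac1{1-\delta}\right).$$
Summing over $m$ and comparing with \eqref{eq:Glower}, we obtain
$$\left(\frac1{20}-\delta\right)L\le\frac n5\left(\frac\kappa4+2\ln\frac1{1-\delta}\right)+O(1).$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. This proves \eqref{eq:main}.
\end{proof}

\section{Loop inequality}\label{sec:loop}

It remains to prove Proposition \ref{prop:loop}. Comparing the loops that meet a set with the loops that meet its conformal image is the principle behind conformal restriction formulas such as the one in \cite{Wa}. We apply it to the double cover $f$ and the invariant set $K_r$. Invariance makes the main terms cancel.

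\begin{proof}[Proof of Proposition \ref{prop:loop}]
Let $V=\{|z-v|<4\}$, so that $D_2=f^{-1}(V)\subset V$. Call a loop \emph{even} or \emph{odd} according to the parity of its winding number about $v$.

The map $f:D_2\setminus\{0\}\to V\setminus\{v\}$ is a covering of degree two. Give $D_2\setminus\{0\}$ the pull-back of the Euclidean metric, which does not change its loop measure. Then Brownian paths in $V\setminus\{v\}$ lift to Brownian paths. A loop has closed lifts exactly when it is even, and each root has two preimages. Therefore, for every measurable set $\cS$ of loops in $V$,
\begin{equation}\label{eq:cover}
\mu\{\ell\subset D_2:\ f(\ell)\in\cS\}=2\mu(\cS^{\rm even}).
\end{equation}

Take for $\cS$ the set of loops in $V$ which meet $K_r$ and are not contained in $\Delta$. They have diameter at least $\dist(K_r,\partial\Delta)>0$, so $\mu(\cS)<\infty$. Let $\cS'\subset\cS$ consist of the loops contained in $D_2$.

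We have $f^{-1}(K_r)=K_r\cup(-K_r)$, and $f^{-1}(\Delta)$ is the union of the disjoint open sets $\Delta$ and $-\Delta$. Hence
$$\{\ell\subset D_2:\ f(\ell)\in\cS\}=\cS'\cup(-\cS'),\qquad\cS'\cap(-\cS')=\cH_r.$$
Now \eqref{eq:cover} reads
$$2\mu(\cS')-\mu(\cH_r)=2\mu(\cS)-2\mu(\cS^{\rm odd}).$$
Since $\mu(\cS')\le\mu(\cS)<\infty$, it follows that $\mu(\cH_r)\le2\mu(\cS^{\rm odd})$.

Finally, $f(K_r)=K_r$ gives $\dist(v,K_r)=\eps(r)^2$. So every loop of $\cS$ satisfies $\eps(r)^2\le\max|\ell-v|\le4$. By \eqref{eq:odd}, translated to $v$,
\[
\mu(\cH_r)\le2\cdot\frac18\ln\frac4{\eps(r)^2}=\frac12\ln\frac2{\eps(r)}.\qedhere
\]
\end{proof}

\end{document}
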